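\documentclass[12pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}

\title{Persistence of periodic points of spun pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a spun pseudo-Anosov map of an infinite type surface $L$. Buckminster proved that, for all large $n$, no homeomorphism homotopic to $f$ has fewer points of period $n$ than $f$. We give a short proof that starts from the definition of $f$ and uses neither a hyperbolic metric on $L$ nor the circle at infinity. Along an isotopy, a periodic point can be lost only by running out an end, and an argument with three points in a rectangle shows that only finitely many are able to do so. The proof also applies to continuous maps properly homotopic to $f$.
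\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a boundaryless surface of infinite type whose ends are nonplanar and finite in number. Landry, Minsky, and Taylor showed in \cite{LMT} that every atoroidal endperiodic homeomorphism of $L$ is isotopic to a \emph{spun pseudo-Anosov} (spA) map. This is a return map to $L$ of a pseudo-Anosov suspension flow, possibly with some singular orbits blown up (see Definition \ref{def:spa}).

A pseudo-Anosov map of a closed surface has the fewest points of each period in its homotopy class \cite{Thu}. For spA maps, Theorem 6.1 of \cite{LMT} gives the same conclusion provided that the competing maps are endperiodic. Buckminster removed this proviso for all large periods (Theorem A of \cite{Buc}), and our purpose is to give a simpler proof of that result.

\begin{thmx}\label{thm:A}
Let $f\colon L\to L$ be spun pseudo-Anosov. There is an $N\in\N$ such that, for every $n>N$ and every homeomorphism $g$ homotopic to $f$, the map $g$ has at least as many points of period $n$ as $f$.
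\end{thmx}

Our proof gives the same conclusion for every continuous map $g$ that is properly homotopic to $f$. It also recovers the value of $N$ found in \cite{Buc}, as we check in Section \ref{sec:N}. Low periods really must be excluded, by the example in Section 5 of \cite{Buc}. We do not treat the companion theorem of \cite{Buc} on Handel--Miller maps.

The proof in \cite{Buc}, like that in \cite{LMT}, extends a lift of $g^n$ to the compactified hyperbolic plane and applies the Lefschetz--Hopf theorem. The work lies at the boundary. The fixed points there are located using the quasigeodesic leaves and sink-source dynamics established in \cite{LMT}, and their indices are computed by modifying $g$ near suitable geodesics. This succeeds except at the endpoints of escaping half leaves, which are shown to be finite in number by analyzing the leaves of the flow in the compactified mapping torus.

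We instead follow each periodic point along an isotopy from $f$ to $g$. By a winding number argument, the point survives unless it is \emph{peripheral}, meaning roughly that it is Nielsen equivalent to an end (Lemma \ref{lem:persist}). A peripheral point has a side on which no stable leaf, or no unstable leaf, comes from a periodic point (Lemma \ref{lem:prong}). The middle one of three periodic points in a rectangle has no such side, and finiteness follows by compactness (Lemma \ref{lem:finite}). Beyond textbook facts about pseudo-Anosov maps, the inputs are Novikov's theorem and the theorem that homotopic surface homeomorphisms are isotopic. No theorem of \cite{Buc} or \cite{LMT} is used in proving Theorem \ref{thm:A}.

\subsection{Sources of the ideas}
Following periodic orbits through an isotopy is the method of Asimov and Franks \cite{AF}; see also \cite{Boy}. Our notion of a peripheral point and Lemma \ref{lem:persist} adapt the treatment of punctures by Franks, Handel, and Parwani (Lemma 4.1 of \cite{FHP}). The counting of conjugate lifts in that proof is akin to Lemma 3.3 of \cite{Buc}, which draws on \cite{HTh}. Projecting a transverse surface to the orbit space is a technique of Cooper, Long, and Reid \cite{CLR} and Fenley \cite{Fen}, and Lemma \ref{lem:prong} is a version of their description of the frontier of its image. Lemma \ref{lem:finite} is modelled on the finiteness of boundary periodic points of a basic set, due to Newhouse and Palis \cite{NP}. Uniqueness of fixed points of lifts is also proved in Lemma 4.8 of \cite{LMT}, and the final check of the period is the classical one (see Theorem 14.20 of \cite{FM}).

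\section{Background}

\subsection{Endperiodic homeomorphisms}\label{subsec:end}
Throughout, $L$ is connected and oriented, $\pi\colon\wt L\to L$ is its universal cover, $I=[0,1]$, and period means least period.

A homeomorphism $f\colon L\to L$ is \emph{endperiodic} if each end has a closed neighborhood $U$ with $f^m(U)\subseteq U$ and $\bigcap_{i\geq1}f^{mi}(U)=\varnothing$ for some $m\neq0$. Shrinking these neighborhoods gives disjoint open sets $U_+$ and $U_-$ such that
\[K=L\setminus(U_+\cup U_-)\]
is compact and $f^j(U_\pm)$ leaves every compact set as $j\to\pm\infty$. The \emph{escaping sets} $\U_\pm=\bigcup_{j\geq0}f^{\mp j}(U_\pm)$ consist of exactly those points whose forward, respectively backward, orbits leave every compact set. They are $f$-invariant, and all periodic points of $f$ lie in $K$.

A homotopy $f_t\colon L\to L$ is \emph{proper} if $(x,t)\mapsto(f_t(x),t)$ is a proper self-map of $L\times I$. In that case $f_t^n$ is also a proper homotopy, for each $n\geq1$. Isotopies are proper, so the following classical result supplies the proper homotopies we need.

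\begin{theorem}[Epstein \cite{Eps}; see also \cite{CC}]\label{thm:epstein}
Homotopic homeomorphisms of $L$ are isotopic.
\end{theorem}

\subsection{Pseudo-Anosov maps}\label{subsec:pa}
The \emph{index} of an isolated fixed point of a map $F\colon\R^2\to\R^2$ is the winding number of $x-F(x)$ around a small circle enclosing it.

Let $h$ be an orientation-preserving pseudo-Anosov map of a closed surface $S$, with stretch factor $\lambda>1$. Let $P$ be the universal cover of $S$, with the lifted singular Euclidean metric and foliations. All the stable prongs at a singularity count as a single stable leaf, and likewise for unstable prongs. Let $A\colon P\to P$ be a lift of $h^k$ with $k>0$. We use the following standard facts (see \cite{FLP} and Chapter 11 of \cite{Kap}).

\begin{itemize}
\item[(P1)] The map $A$ multiplies lengths along stable leaves by $\lambda^{-k}$. If $A$ fixes a point $z$, then it fixes no other point. The stable leaf through $z$ cuts $P$ into $m\geq2$ sectors, each containing one unstable prong at $z$, with $m=2$ when $z$ is nonsingular. The index of $z$ is $1$ or $1-m$, so it is nonzero.
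\item[(P2)] The set $T$ of stable leaves of $P$, metrized by the transverse measure, is an $\R$-tree. The projection $P\to T$ is continuous and is isometric on unstable prongs. The map $A$ acts on $T$, multiplying distances by $\lambda^k$.
\end{itemize}

\subsection{Spun pseudo-Anosov maps}\label{subsec:spa}

\begin{mydef}[Definitions 3.1 and 3.4 of \cite{LMT}]\label{def:spa}
Suppose that $L$ is a leaf of a depth one foliation $\mathcal F$ of a closed oriented hyperbolic 3-manifold $M$. Suppose that $\varphi$ is a flow transverse to $\mathcal F$ which, up to reparametrization, is a dynamic blowup, minimal with respect to $\mathcal F$, of the suspension flow of a pseudo-Anosov map $h\colon S\to S$. An endperiodic map $f\colon L\to L$ is \emph{spA} if it is a positive power of the first return map of such a flow. It is \emph{spA$^+$} if no orbit is blown up.
\end{mydef}

Reversing the flow shows that $f^{-1}$ is spA whenever $f$ is. All we need to know about blowups is that there is a \emph{blowdown map} $M\to M$, homotopic to the identity, taking oriented orbits of $\varphi$ onto oriented orbits of the suspension flow. It collapses finitely many invariant complexes of annuli, each containing finitely many closed orbits, to singular orbits, and it is one-to-one elsewhere (Section 2.2 of \cite{LMT}, Section 2.1 of \cite{HTa}).

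Write $\wt M=P\times\R$, so that the suspension flow increases the second coordinate, which we call \emph{height}. Each deck transformation has the form
\begin{equation}\label{eq:deck}
(z,s)\longmapsto(Az,s-k),\qquad A\text{ a lift of }h^k.
\end{equation}
The foliation $\mathcal F$ is taut, being transverse to a flow with a dense orbit. By Novikov's theorem (see Chapter 4 of \cite{Cal}), its leaves are $\pi_1$-injective and its closed transversals are essential. We may therefore identify $\wt L$ with a lifted leaf in $\wt M$, and this leaf meets each lifted orbit of $\varphi$ at most once. Let
\[\theta\colon\wt L\to P\]
be the equivariant lift of the blowdown map followed by projection to $P$, and let $B\subset P$ be the set of singularities that were blown up. On $\theta^{-1}(P\setminus B)$ the map $\theta$ is continuous and injective, so it is an open embedding there by invariance of domain.

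Let $p$ be a periodic point of $f$ with lift $\wt p$. Call $p$ \emph{ordinary} if $\theta(\wt p)\notin B$, and \emph{nonsingular} if $\theta(\wt p)$ is not a singularity. Nonsingular points are ordinary. All but finitely many periodic points are nonsingular, since the others lie on finitely many closed orbits of $\varphi$.

\begin{lemma}\label{lem:model}
Let $p$ be an ordinary point of period $n$, and let $F$ be the lift of $f^n$ fixing a lift $\wt p$ of $p$.
\begin{enumerate}
\item We have $\theta\circ F=A\circ\theta$, where $A$ is a lift of $h^k$ for some $k>0$.
\item The point $\wt p$ is the only fixed point of $F$, and its index is nonzero.
\item If $\theta(x)$ lies on the stable leaf through $\theta(\wt p)$, then $\pi(x)\notin\U_+$. If moreover $\pi(x)$ is periodic, then $x=\wt p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $F$ flows $\wt L$ forward to another lift of $L$ and then brings it back by a deck transformation \eqref{eq:deck}. Flowing does not change the projection to $P$, so $\theta\circ F=A\circ\theta$. The point $\wt p$ gains height as it flows and is then returned to itself, so $k>0$. This proves (1). Since $\theta$ is an open embedding over $P\setminus B$, (2) follows from (P1).

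In (3), we have $\theta(F^jx)=A^j\theta(x)\to\theta(\wt p)$ as $j\to\infty$, and hence $F^jx\to\wt p$. So the forward orbit of $\pi(x)$ accumulates at $p$ and does not escape. If $\pi(x)$ is periodic, the points $F^jx$ lie over a finite set. They are then eventually equal to $\wt p$, so $x=\wt p$.
\end{proof}

\section{The proof of Theorem A}

Fix a spA map $f$. Whenever an ordinary periodic point $p$ is under discussion, $\wt p$, $F$, and $A$ are as in Lemma \ref{lem:model}.

\begin{mydef}
An ordinary periodic point $p$ is \emph{positively peripheral} if some $x\in\wt L$ is joined to $F(x)$ by a path in $\pi^{-1}(\U_+)$. It is \emph{negatively peripheral} if the same holds with $\U_-$, and \emph{peripheral} in either case.
\end{mydef}

Changing $\wt p$ conjugates $F$ by a deck transformation, so these properties depend only on $p$. We first show that peripheral points are rare, and then that all other ordinary points persist.

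\subsection{Peripheral points}
Let $E\subseteq T$ be the set of stable leaves that meet $\theta(\pi^{-1}(\U_+))$. By Lemma \ref{lem:model}(3),
\begin{equation}\label{eq:barrier}
\text{if $q$ is an ordinary periodic point, the stable leaf through $\theta(\wt q)$ is not in $E$.}
\end{equation}

\begin{lemma}\label{lem:prong}
If $p$ is positively peripheral, then there is an $A$-invariant unstable prong $\ell$ at $z=\theta(\wt p)$ such that every stable leaf meeting $\ell\setminus\{z\}$ belongs to $E$.
\end{lemma}

\begin{proof}
Applying $\theta$ to the path in the definition gives a path $\tau$ from $\theta(x)$ to $A\theta(x)$ that meets only stable leaves in $E$. By \eqref{eq:barrier}, $\tau$ misses the stable leaf through $z$, so it lies in a single sector at $z$. Hence $A$ preserves this sector, and with it the unstable prong $\ell$ that it contains.

Regard $\ell$ as a ray in $T$, starting at the leaf $o$ through $z$. Let $c\in T$ be the leaf through $\theta(x)$, and let $w$ be the point of $\ell$ closest to $c$. The sector projects to a connected subset of $T\setminus\{o\}$ containing $c$ and $\ell\setminus\{o\}$, so $w\neq o$. The point of $\ell$ closest to $Ac$ is $Aw$, which is $\lambda^k$ times as far from $o$ as $w$ is. Since $T$ is a tree, every path from $c$ to $Ac$ contains the segment $[w,Aw]$. The projection of $\tau$ is such a path, so $[w,Aw]\subseteq E$. The translates of this segment by powers of $A$ cover $\ell\setminus\{o\}$, and $E$ is $A$-invariant because $\U_+$ is $f$-invariant.
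\end{proof}

\begin{lemma}\label{lem:finite}
Only finitely many periodic points of $f$ are peripheral.
\end{lemma}

\begin{proof}
Choose a compact set $D\subset\wt L$ with $\pi(D)\supseteq K$, so that every periodic point has a lift in $D$. Cover $\theta(D)$ by finitely many closed Euclidean rectangles with sides in the leaves.

Suppose infinitely many points are positively peripheral. Then three nonsingular ones have lifts $\wt p_1,\wt p_2,\wt p_3$ that $\theta$ sends into the same rectangle. By Lemma \ref{lem:model}(3), the stable leaves $\sigma_i$ through the points $\theta(\wt p_i)$ are distinct. Number them so that $\sigma_2$ crosses the rectangle between $\sigma_1$ and $\sigma_3$. There are just two unstable prongs at $\theta(\wt p_2)$, one meeting $\sigma_1$ and the other meeting $\sigma_3$. By Lemma \ref{lem:prong}, $\sigma_1$ or $\sigma_3$ is in $E$, contrary to \eqref{eq:barrier}.

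The negatively peripheral points of $f$ are the positively peripheral points of $f^{-1}$, so they too are finite in number.
\end{proof}

\subsection{Persistent points}

\begin{lemma}\label{lem:persist}
Let $p$ be an ordinary point of period $n$ that is not peripheral. Let $f_t$ be a proper homotopy with $f_0=f$, and let $F_t$ be the lift of the homotopy $f_t^n$ with $F_0=F$. Then $F_1$ has a fixed point.
\end{lemma}

\begin{proof}
We claim that the set $Z$ of points fixed by some $F_t$ lies in a compact subset of $\wt L$. By properness,
\[K'=\{y\in L: f_t^n(y)\in K\text{ for some }t\in I\}\]
is compact. Suppose $F_t(x)=x$ and $\pi(x)\notin K'$. Then $s\mapsto F_s(x)$, for $0\leq s\leq t$, is a path from $F(x)$ to $x$ whose projection misses $K$, and so lies in $U_+$ or in $U_-$. This would make $p$ peripheral. Thus $\pi(Z)\subseteq K'$.

Choose a compact set $D\subset\wt L$ with $\pi(D)\supseteq K'$, and suppose that $Z$ meets $\gamma D$ for a deck transformation $\gamma$. The homotopy $\gamma^{-1}F_t\gamma$ is another lift of $f_t^n$, so it equals $\delta F_t$ for a deck transformation $\delta$ independent of $t$. At some time it fixes a point of $D$, so $\delta$ moves the compact set $\bigcup_tF_t(D)$ to meet $D$. Only finitely many $\delta$ do this. Moreover $\delta$ determines $\gamma$, because $\gamma^{-1}\wt p$ is the only fixed point of $\delta F_0$. So finitely many translates of $D$ cover $Z$, proving the claim.

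Now identify $\wt L$ with $\R^2$ and take a round disk containing $Z$ in its interior. The winding number of $x-F_t(x)$ around its boundary is defined for all $t$, and is therefore constant. At $t=0$ it is the index of $\wt p$, which is nonzero. Hence $F_1$ has a fixed point in the disk.
\end{proof}

By Theorem \ref{thm:epstein}, the next statement contains Theorem \ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $f\colon L\to L$ be spA. There is an $N\in\N$ such that, for every $n>N$, each continuous map $g$ properly homotopic to $f$ has at least as many points of period $n$ as $f$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:finite}, only finitely many periodic points are peripheral or fail to be ordinary. Let $N$ bound their periods, let $n>N$, and fix a proper homotopy $f_t$ from $f$ to $g$. For each point $p$ of period $n$ under $f$, Lemma \ref{lem:persist} provides a fixed point $\wt q$ of $F_1$. Its projection $q$ is fixed by $g^n$.

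The assignment $p\mapsto q$ is injective. Indeed, the lifts of the homotopy $f_t^n$ that fix a lift of $q$ at time $1$ are exactly the conjugates $\gamma F_t\gamma^{-1}$ by deck transformations. At time $0$ each of these has a unique fixed point, which lies over $p$. So $q$ determines $p$.

Finally, let $m$ be the period of $q$ under $g$, so that $m$ divides $n$. Let $H_t$ be the lift of the homotopy $f_t^m$ with $H_1(\wt q)=\wt q$. Then $H_t^{n/m}$ and $F_t$ are lifts of $f_t^n$ that agree at $\wt q$ at time $1$, so they are equal. In particular $H_0$ commutes with $F$, and so it fixes the unique fixed point $\wt p$ of $F$. Thus $f^m(p)=p$, and $m=n$.
\end{proof}

\section{The constant $N$}\label{sec:N}

The proof of Theorem \ref{thm:A} is complete, and it remains only to compare constants. In \cite{Buc} the map $f$ is replaced at the outset by an isotopic spA$^+$ map, which has the same number of points of each period by Theorem 6.1 of \cite{LMT}. The constant is then the largest period of a periodic point with a stable or unstable half leaf that \emph{escapes}, that is, converges to an end of $L$. Every periodic point of a spA$^+$ map is ordinary, so the following shows that this constant also works in Theorem \ref{thm:main}.

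\begin{prop}
If $f$ is spA$^+$, every peripheral point has an escaping half leaf.
\end{prop}

\begin{proof}
Here $B=\varnothing$, so $\theta$ identifies $\wt L$ with an open subset of $P$. By symmetry, assume that $p$ is positively peripheral, and let $\ell$ be given by Lemma \ref{lem:prong}. Since $A$ expands $\ell$ and preserves $\wt L$, we have $\ell\subset\wt L$, and $\pi(\ell)$ is an unstable half leaf at $p$.

Let $y\in\ell\setminus\{\wt p\}$. We claim that $\pi(y)\in\U_+$. If not, there are $j_i\to\infty$ and lifts $F_i$ of $f^{j_i}$ such that $F_i(y)$ converges to some $v\in\wt L$. As in Lemma \ref{lem:model}, $F_i$ is the restriction of a lift of some power $h^{k_i}$. The height that $y$ gains in flowing through $j_i$ iterates of $f$ tends to infinity, because the return time is bounded below near $\pi(v)$. By \eqref{eq:deck} and the convergence of $F_i(y)$, this gain differs from $k_i$ by a bounded amount, so $k_i\to\infty$. Lemma \ref{lem:prong} gives a point $x\in\pi^{-1}(\U_+)$ on the stable leaf of $P$ through $y$. By (P1) we have $F_i(x)\to v$ as well, which is impossible since $\pi(x)$ escapes. This proves the claim.

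The projection of the segment $[y,Ay]\subset\ell$ is thus a compact subset of $\U_+$. It is covered by finitely many of the open sets $f^{-j}(U_+)$, so its forward iterates leave every compact set. Its forward iterates under $f^n$, where $n$ is the period of $p$, make up a tail of $\pi(\ell)$. Hence $\pi(\ell)$ escapes.
\end{proof}

\end{document}
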